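\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{lemmaA}{Lemma}
\renewcommand{\thelemmaA}{A.\arabic{lemmaA}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the Exact Power and Consistency of\\ Two-Sample Tests Based on Ball Divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banerjee and Ghosh proved that the ball divergence permutation test is consistent, in any dimension, when the divergence $\Theta^2$ is of larger order than $1/n+1/m$, where $n$ and $m$ are the sample sizes. We find the asymptotic power of this test along every sequence of alternatives. The two distributions, the dimension, the distance and the ratio $n/m$ are arbitrary. We only require that both sample sizes diverge and that distances are not tied. For comparable sample sizes, the test is consistent at every level if and only if a truncated signal-to-noise ratio diverges. The noise level in this ratio can have any order between $n^{-3/2}$ and $n^{-1}$, so the test can succeed far below the minimax separation rate. Examples show that neither the truncation nor the restriction on the sample sizes can be removed from this criterion. We also obtain the optimal dependence of the minimax separation on the two error probabilities, and the exact detection boundary and limiting power of the test in the high dimensional normal location model.
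\end{abstract}

\section{Introduction}

Suppose that we have independent samples of sizes $n$ and $m$ from two distributions $F$ and $G$, and wish to decide whether $F=G$. Tests that use the data only through inter-point distances or kernels are popular for this purpose, because they can be computed in any dimension. The energy test \citep{SR} and the maximum mean discrepancy test \citep{Gr} are well-known examples. \citet{Pan} introduced the ball divergence $\Theta^2$, which compares the masses that $F$ and $G$ give to balls with random centers and radii. Its empirical version depends only on ranks of distances, and so it needs no moment conditions. They found its limiting distributions for fixed $F$ and $G$. \citet{DCM} studied a related test based on distance profiles in a fixed metric space.

For kernel and energy statistics, a good deal is known about power when the dimension grows. \citet{ZS}, \citet{GS} and \citet{YZ} studied it under conditions on moments and on the dependence among the coordinates. \citet{Hu} approximated U-statistics of degree two by Gaussian quadratic forms, with errors controlled by ratios of moments. For several goodness-of-fit tests on the line, including the Cram\'er--von Mises test, \citet{Er} gave necessary and sufficient conditions for uniform consistency. \citet{KBW} developed the minimax theory of permutation tests, and \citet{KS} obtained separation rates for kernel tests that are logarithmic in the error probabilities.

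For ball divergence, the strongest general result that we know of is due to \citet{BG}. Their Theorems 4.1 and 4.2 give $\lambda=1/n+1/m$ as the minimax rate of separation in $\Theta^2$. Their Theorems 4.3 and 4.4 show that the permutation test is consistent if $\Theta^2/\lambda\to\infty$, whatever the dimension. This is a worst-case guarantee. When $\Theta^2/\lambda$ has a finite limit it gives at most a lower bound on the power, and when the limit is zero it gives no information. In particular, their analysis of the normal location model leaves a range of sample sizes undecided.

In this article, we determine the power itself, and we replace the sufficient condition by a necessary and sufficient one. A Gaussian quadratic form alone does not describe the statistic, because the centers of the balls are sampled. The sampling adds a term of degree three, which keeps the noise above the order $\lambda^{3/2}$. This lower bound makes all conditions of Lindeberg type hold automatically, and that is why no regularity assumptions are needed. The sampling also makes the signal random, since centers that are too rare to be observed may still carry most of $\Theta^2$.

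Section 2 describes the test and the quantities that govern it. Section 3 gives the power function, the criterion for consistency and a consequence for the minimax problem. Section 4 treats some high dimensional examples, and Section 5 lists what remains open. The proofs are collected in the Appendix.

\section{The test based on ball divergence}

Let $F$ and $G$ be distributions on a standard Borel space, for instance $\R^d$, and let $\rho$ be a measurable real function of two points. It may be a metric or one of the generalized distances used by \citet{BG}; it need not be symmetric. Let $n,m\ge3$ and $N=n+m$. The observations $Z_1,\ldots,Z_N$ are independent, with distribution $F$ for indices in $I_F=\{1,\ldots,n\}$ and $G$ for indices in $I_G=\{n+1,\ldots,N\}$. Put $H=(F+G)/2$. Throughout, we assume that there are no ties.
\begin{itemize}
\item[(C)] For $H$-almost every $u$, $\rho(Z,u)$ has a continuous distribution when $Z\sim H$.
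\end{itemize}
This assumption is implicit in the moment calculations of \citet{BG}. It can always be enforced by attaching an independent uniform variable to each observation and using it to break ties.

A \emph{split} is a set $A\subset\{1,\ldots,N\}$ of size $n$, and its two groups are $A$ and $A^c$. If $i\ne l$ belong to the same group, of size $a$, put $c_{il}=1/\{a(a-1)\}$. Otherwise put $c_{il}=0$. Consider the ball $\{z:\rho(z,Z_i)\le\rho(Z_l,Z_i)\}$. Let $\hat\Delta_{il}$ be the proportion of the observations indexed by $A\setminus\{i,l\}$ that fall in it, minus the corresponding proportion for $A^c\setminus\{i,l\}$. Define
\[
T_A=\sum_{i\ne l}c_{il}\hat\Delta_{il}^2,\qquad T=T_{I_F},\qquad
p=\binom Nn^{-1}\#\{A:T_A\ge T\}.
\]
Then $T$ is the statistic of \citet{BG}, and it exceeds their level $\alpha$ permutation cut-off exactly when $p\le\alpha$. We write $\Pi(\alpha)=\P(p\le\alpha)$ for the power.

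It is convenient to index balls by their center and their $H$-mass. For $b=(u,t)$ with $0\le t\le1$, let
\begin{gather*}
R_u(z)=H\{x:\rho(x,u)\le\rho(z,u)\},\qquad B(b)=\{z:R_u(z)\le t\},\\
\Delta(b)=F(B(b))-G(B(b)),\qquad \theta(u)=\int_0^1\Delta(u,t)^2\,dt.
\end{gather*}
Thus $\theta(u)$ measures the difference between $F$ and $G$ as seen from $u$. By Lemma \ref{basic}(i), the ball divergence of \citet{Pan} is $\Theta^2=\int\theta\,d(F+G)$.

To describe the noise, put $K_P(b,b')=P(B(b)\cap B(b'))-P(B(b))P(B(b'))$. For a finite measure $\mu$ on the centers, let $\ip{\cdot}{\cdot}_\mu$ and $|\cdot|_\mu$ be the inner product and norm of $L^2(\mu\otimes dt)$. We identify a kernel $K$ with its integral operator on this space, and write $\|K\|_\mu$ for the Hilbert--Schmidt norm. The subscripts $0$ and $1$ will refer to the permuted and the observed statistic. Let
\[
\mu_0=\frac{2(nF+mG)}N,\quad \Sigma_0=\frac{K_F}m+\frac{K_G}n,\qquad
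\mu_1=F+G,\quad \Sigma_1=\frac{K_F}n+\frac{K_G}m .
\]
With $\lambda=1/n+1/m$, define the noise levels and the \emph{truncated signal-to-noise ratio} by
\begin{gather*}
\sigma_r^2=2\|\Sigma_r\|_{\mu_r}^2+\frac{\lambda^3}{45}\quad(r=0,1),\qquad \sigma=\max\{\sigma_0,\sigma_1\},\\
\Lambda=\int\min\Big\{\frac\theta\sigma,\,n\Big\}dF+\int\min\Big\{\frac\theta\sigma,\,m\Big\}dG .
\end{gather*}

\begin{lemma}\label{scales}
We always have $\lambda^{3/2}/7\le\sigma\le\lambda$ and $\Theta^2/\lambda\le\Lambda\le\Theta^2/\sigma$. If $n\asymp m$, then $\sigma_0\asymp\sigma_1$.
\end{lemma}

\section{Behavior of the test under arbitrary alternatives}

From now on, limits are taken along an arbitrary sequence of problems that satisfy (C) and have $\min\{n,m\}\to\infty$. The sample space, $\rho$, $F$ and $G$ may all change along the sequence. Since the sequence is arbitrary, the approximations that need no further condition are uniform in all of these.

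\subsection{The asymptotic power function}

Let $\omega_{r1}\ge\omega_{r2}\ge\cdots\ge0$ be the eigenvalues of $\Sigma_r$ on $L^2(\mu_r\otimes dt)$, with orthonormal eigenfunctions $e_{rq}$. Put
\[
\Delta^\circ(u,t)=\Delta(u,t)\one\{\theta(u)\le\sigma/\lambda\},\quad h_q=\ip{\Delta^\circ}{e_{1q}}_{\mu_1},\quad
D=\frac1n\sum_{i\in I_F}\theta(Z_i)+\frac1m\sum_{i\in I_G}\theta(Z_i).
\]
Let $\xi_q,\xi_q'$ $(q\ge0)$ be independent standard normal variables, independent of $D$, and define
\begin{align*}
T_0^*&=\sum_{q\ge1}\omega_{0q}(\xi_q^2-1)+\sqrt{\lambda^3/45}\;\xi_0,\\
T_1^*&=D+\sum_{q\ge1}\big\{\omega_{1q}(\xi_q'^2-1)+2\sqrt{\omega_{1q}}\,h_q\xi_q'\big\}+\sqrt{\lambda^3/45}\;\xi_0' .
\end{align*}
Let $t_\alpha$ be the upper $\alpha$-quantile of $T_0^*$, and let $\Pi^*(\alpha)=\P(T_1^*\ge t_\alpha)$.

\begin{thm}\label{power}
Along every sequence of problems,
\[
\int_0^1|\Pi(\alpha)-\Pi^*(\alpha)|\,d\alpha\to0 .
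\]
If $\sigma_0=O(\sigma_1)$, and in particular if $n\asymp m$, then $\Pi(\alpha)-\Pi^*(\alpha)\to0$ for every $\alpha\in(0,1)$.
\end{thm}

The theorem does not ask that $F$ and $G$ be close to each other. For example, they may be mutually singular.

\subsection{A necessary and sufficient condition for consistency}

We call the test \emph{consistent} if $\Pi(\alpha)\to1$ for every $\alpha\in(0,1)$. Asking this at one level only is a weaker requirement, as Proposition \ref{normal} will show.

\begin{thm}\label{iff}
The following statements hold along every sequence of problems.
\begin{itemize}
\item[(a)] For every $\alpha\in(0,1)$, $\;1-\Pi(\alpha)\le(2/\alpha)e^{-\Lambda/8}+o(1)$. So the test is consistent if $\Lambda\to\infty$.
\item[(b)] The test is consistent if and only if $\P(T_1^*>T_0^*)\to1$. If $\sigma_1=O(\sigma_0)$, and in particular if $n\asymp m$, it is consistent if and only if $\Lambda\to\infty$.
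\item[(c)] If $n=m$ and $\alpha\in(0,1)$, then $\Pi(\alpha)\to\alpha$ if and only if $\Lambda\to0$.
\end{itemize}
\end{thm}

Since $\Lambda\ge\Theta^2/\lambda$, part (a) contains Theorems 4.3 and 4.4 of \citet{BG}. It also sharpens their Theorem 4.2. To guarantee a type II error at most $\zeta$ when $\Theta^2\ge c\lambda$, their bound needs $c$ to be at least of the order $1/\alpha+1/\zeta$. The correct order is logarithmic.

\begin{cor}\label{minimax}
Let $0<\alpha,\zeta\le1/4$. If $c\ge8\log\{2/(\alpha\zeta)\}$, the maximum type II error of the test over the class $\{\Theta^2\ge c\lambda\}$, and even over the larger class $\{\Lambda\ge c\}$, is at most $\zeta+o(1)$. Conversely, there is an absolute constant $c_0>0$ with the following property. If $0<c<c_0\log\{1/(\alpha\zeta)\}$, $\rho$ is the Euclidean distance in any dimension and $\min\{n,m\}$ is large, then no level $\alpha$ test has type II error at most $\zeta$ throughout $\{\Theta^2\ge c\lambda\}$.
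\end{cor}

\section{Performance under some high dimensional alternatives}

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. For standard normal variables $\xi,\xi'$ that are jointly normal with correlation $y$, put $\Gamma_y(t,t')=\P\{\Phi(\xi)\le t,\Phi(\xi')\le t'\}-tt'$. In the first two examples, $\rho$ is the Euclidean distance and $d\to\infty$.

\subsection{The normal location model}

Let $\Omega=\sum_q\omega_q\xi_q^2$, where the $\omega_q$ are the eigenvalues of $\Gamma_{1/3}$ on $L^2[0,1]$, and let $x_\alpha$ be the upper $\alpha$-quantile of $\Omega$.

\begin{prop}\label{normal}
Let $F$ and $G$ be normal distributions on $\R^d$ with identity dispersion matrix, whose means are at distance $\delta$. Suppose that
\[
\frac{\delta^4+4\delta^2}{12\sqrt3\,\pi\,d\,\lambda}\to c\in[0,\infty].
\]
Then $\Pi(\alpha)\to\P(\Omega+c\ge x_\alpha)$. The limit is $\alpha$ if and only if $c=0$, and it is $1$ if and only if $c\ge x_\alpha$.
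\end{prop}

Proposition 4.1 of \citet{BG} deals with the means $\pm d^{-\beta}(1,\ldots,1)$ and $n\asymp m\asymp d^\gamma$, where $\beta,\gamma>0$. It gives consistency for $\gamma>\min\{4\beta-1,2\beta\}$, but trivial power only for $\gamma<2\beta-1$. Here $\delta^2=4d^{1-2\beta}$. So our result shows that the power tends to $\alpha$ for all $\gamma<\min\{4\beta-1,2\beta\}$, and it gives the power on the boundary. For comparison, the chi-square test based on the difference of the sample means is consistent as soon as $\gamma>2\beta-1/2$.

\subsection{Detection below the minimax rate}

In the normal model, the length of an observation affects its distance from every center in the same way, and this keeps $\sigma$ of the order $\lambda$. On the sphere there is no such common effect.

\begin{prop}\label{sphere}
Let $F$ and $G$ have densities $1\pm\epsilon\,\mathrm{sgn}(x_1)$ with respect to the uniform distribution on the unit sphere of $\R^d$, where $0<\epsilon\le1$ may vary. If $n\asymp m$, then
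\[
\Theta^2\asymp\frac{\epsilon^2}d,\qquad \sigma\asymp\frac1n\Big(\frac1d+\frac1n\Big)^{1/2},\qquad
\Lambda\asymp\epsilon^2\min\Big\{\frac n{\sqrt d},\frac{n^{3/2}}d\Big\}.
\]
\end{prop}

For fixed $\epsilon$, the test is therefore consistent if and only if $n/d^{2/3}\to\infty$, whereas $\Theta^2/\lambda\to\infty$ requires $n/d\to\infty$. The two examples together show that $\sigma$ can have any order allowed by Lemma \ref{scales}.

\subsection{Sharpness of the criterion}

One may hope to use the simpler ratio $\Theta^2/\sigma$ in Theorem \ref{iff}(b), or to show that $\Lambda\to\infty$ is necessary for all sample sizes. Both statements are false.

\begin{prop}\label{counter}
(a) There are Euclidean problems with $n=m$ for which $\Theta^2/\sigma\to\infty$ and yet $\Pi(\alpha)\to\alpha$.
(b) There are problems with $m/n\to\infty$ and $\rho$ a metric for which $\Lambda$ is bounded and yet the test is consistent.
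\end{prop}

\section{Concluding remarks}

We have described the power of the ball divergence test along every sequence of alternatives with diverging sample sizes, and characterized the sequences that it detects. Some questions remain. We have no rate of convergence in Theorem \ref{power}, and when $\sigma_0/\sigma_1$ is unbounded, its approximation is proved only after integration over the level. Ties that are left unbroken are not covered. Finally, Corollary \ref{minimax} gives the minimax separation up to an absolute factor, but we do not know the exact limit of the minimax risk over all tests.

\section*{Appendix: Proofs and mathematical details}

We write $\lesssim$ for inequality up to a constant that does not depend on the problem, and $\Rightarrow$ for convergence in distribution. Sums over several indices of observations run over distinct indices. Let $P_j$ be the distribution of $Z_j$, and let $\E_j$ denote integration over $Z_j$ alone. For $b=(u,t)$ put
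\[
p_j(b)=P_j(B(b))=t\pm\tfrac12\Delta(b),\qquad \phi_j(b)=\one\{Z_j\in B(b)\}-p_j(b).
\]
Then $\phi_j$ is centered, $|\phi_j|\le1$, and its covariance kernel is $K_j=K_{P_j}$. Let $k_j(u,u')$ be the norm of $K_j(u,\cdot\,;u',\cdot)$ in $L^2([0,1]^2)$, and put
\[
\kappa_{ij}=\|K_j\|_{P_i},\qquad s=\sigma(1+\Lambda),\qquad \mathcal E=\lambda\int\sqrt\theta\,d\mu_1+\lambda^2 .
\]
The bound $\sigma\ge\lambda^{3/2}/7$ is immediate from the definition, and we use it without comment.

\begin{lemmaA}\label{basic}
\begin{itemize}
\item[(i)] The variable $R_u(Z_j)$ has the distribution $dt\pm\frac12d\Delta(u,t)$, whose density is at most $2$. Moreover,
\[
\E\,\Delta(u,R_u(Z_j))^2=\theta(u),\quad \sup_t|\Delta(u,t)|^3\le3\theta(u)\le1,\quad
\sup_{t,t'}|K_j(u,t;u',t')|\le4k_j(u,u')^{1/2}.
\]
\item[(ii)] For nonnegative coefficients, $\|a_FK_F+a_GK_G\|_{x_FF+x_GG}$ lies between the maximum and the sum of the four numbers $x_Pa_{P'}\|K_{P'}\|_P$, where $P,P'\in\{F,G\}$. Also, $\iint k_j\,dP_i\,dP_{i'}\le\kappa_{ij}+\kappa_{i'j}$.
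\item[(iii)] We have $|\Delta^\circ|_{\mu_1}^2\le\sigma\Lambda$ and $\mathcal E\lesssim\lambda^{1/4}s$. For $0<\varepsilon\le1$, $\;\mu_1\{\theta>\varepsilon\sigma/\lambda\}\le\lambda\Lambda/\varepsilon$.
\end{itemize}
\end{lemmaA}

\begin{proof}[\bf Proof]
(i) By (C), $R_u$ is uniform under $H$, so its distribution functions under $F$ and $G$ are $t\pm\Delta/2$. Both are nondecreasing. Hence $\Delta(u,\cdot)$ is $2$-Lipschitz and vanishes at $0$ and $1$. This gives $\int\Delta^2d\Delta=0$ and $\theta\le1/3$. If $a=\sup_t|\Delta|$, then $\theta\ge2\int_0^{a/2}(a-2t)^2dt=a^3/3$. The kernel $K_j$ is $2$-Lipschitz in each of $t$ and $t'$. So if $a=\sup_{t,t'}|K_j|$, then $|K_j|\ge a/2$ on a square of side $a/8$, and $k_j\ge a^2/16$.

(ii) A nonnegative combination $K$ of $K_F$ and $K_G$ has the form $K(b,b')=\ip{f_b}{f_{b'}}$, with $f_b$ in a Hilbert space. Put $M_\mu=\iint f_b\otimes f_b\,d\mu\,dt$. The integral of $K^2$ against $(\mu\otimes dt)\otimes(\mu'\otimes dt')$ equals $\mathrm{tr}(M_\mu M_{\mu'})$. In particular, $\|K\|_\mu$ is the Hilbert--Schmidt norm of $M_\mu$, so it is monotone, homogeneous and subadditive in $\mu$. It has the same properties in $K$, because $K_F$ and $K_G$ are positive operators. This proves the first claim. Two applications of the Cauchy--Schwarz inequality give $\iint k_j\,dP_i\,dP_{i'}\le(\kappa_{ij}\kappa_{i'j})^{1/2}$, which implies the second.

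(iii) As $n,m\ge1/\lambda$, we have $\int\min\{\theta,\sigma/\lambda\}\,d\mu_1\le\sigma\Lambda$. The first and last claims follow. Splitting the integral at $\theta=\sigma/\lambda$ then gives $\mathcal E\le\lambda\sqrt{2\sigma\Lambda}+\lambda^2\Lambda+\lambda^2\lesssim\lambda^{1/4}s$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{scales}]
Since $|K_P|\le1/4$ and $\mu_r$ has mass $2$, we have $\|\Sigma_r\|_{\mu_r}\le\lambda/2$ and hence $\sigma\le\lambda$. Each of $\theta/\sigma$, $n$ and $m$ is therefore at least $\theta/\lambda$, so $\Lambda\ge\Theta^2/\lambda$. The upper bound on $\Lambda$ is obvious, and the last claim follows from Lemma \ref{basic}(ii).
\end{proof}

For a split $A$, put $w_i=1/n$ on $A$, $w_i=-1/m$ on $A^c$, and $c_i=|w_i|$. Then
\begin{equation}\label{weights}
\sum_ic_i=2,\qquad \sum_ic_i^2=\lambda,\qquad c_i\le\lambda,\qquad \sum_lc_{il}=c_i,\qquad c_{il}\le2c_ic_l .
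\end{equation}
Let $\eta=\sum_{i\in I_F}w_i\in[-1,1]$, $\mu_A=\sum_ic_iP_i\le2\mu_1$ and $Q(\mu)=\sum_{j,k}w_jw_k\ip{\phi_j}{\phi_k}_\mu$. Note that
\begin{equation}\label{varQ}
\E\,Q(\mu)^2=2\sum_{j,k}c_j^2c_k^2\,\mathrm{tr}(K_jK_k)\le2\Big\|\sum_jc_j^2K_j\Big\|_\mu^2 .
\end{equation}

Following \citet{Ho}, we study the permutation distribution through two splits $A$ and $A'$. Quantities attached to $A'$ carry a prime, and $\bar c_i=c_i+c_i'$. For $P\in\{F,G\}$, let $\nu_P=|I_P|/N$ and $\tilde\nu_P=\nu_P+\lambda^{1/2}$. We call the pair \emph{typical} if, for both splits and both $P$, $\eta^2\le\lambda^{7/8}$ and the three numbers
\begin{equation}\label{typical}
\sum_{i\in I_P}c_i-2\nu_P,\qquad \frac1\lambda\sum_{i\in I_P}c_i^2-\nu_P,\qquad \frac1\lambda\sum_{i\in I_P}w_iw_i'
\end{equation}
are at most $\lambda^{1/8}\tilde\nu_P$ in absolute value. We treat two cases together. In \emph{case $r=0$}, $(A,A')$ is any nonrandom sequence of typical pairs. In \emph{case $r=1$}, $A=A'=I_F$, so that $\eta=1$.

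\begin{lemmaA}\label{splits}
Two independent uniformly distributed splits form a typical pair with probability tending to one. In both cases $r=0,1$,
\begin{gather}
\sum_{i,j}\bar c_i\bar c_j^2\kappa_{ij}+\sum_j\bar c_j^2\|K_j\|_{\mu_r}\lesssim\sigma,\label{key}\\
\Big\|\sum_jc_j^2K_j-\Sigma_r\Big\|_{\mu_r}=o(\sigma),\qquad Q(\mu_A)=Q(\mu_r)+o_P(\sigma).\label{close}
\end{gather}
In case $0$, we also have $\|\sum_jw_jw_j'K_j\|_{\mu_0}=o(\sigma)$.
\end{lemmaA}

\begin{proof}[\bf Proof]
For a uniform split, $\E w_i=0$, $\E w_i^2=\lambda/N$ and $\E w_iw_j=-\lambda/\{N(N-1)\}$. So $\E\eta^2=1/(N-1)\le\lambda$. The numbers in (\ref{typical}) have mean zero and variance at most $\nu_P\lambda$. For the third this follows from the moments just given, and for the first two from the variance bound for sampling without replacement. Since $\nu_P\lambda\le\lambda^{1/2}\tilde\nu_P^2$, Chebyshev's inequality proves the first claim.

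In case $1$, (\ref{key}) follows from Lemma \ref{basic}(ii), and (\ref{close}) holds with no error. In case $0$, we have $\Sigma_0=\lambda\sum_P\nu_PK_P$ and $\mu_0=2\sum_P\nu_PP$. So the same lemma gives
\[
\lambda\sum_{P}\sum_{P'}\tilde\nu_P\tilde\nu_{P'}\|K_{P'}\|_P\lesssim\|\Sigma_0\|_{\mu_0}+\lambda^{3/2}\lesssim\sigma .
\]
For a typical pair, the left side of (\ref{key}) is at most a constant times this double sum. The two operator differences are at most $O(\lambda^{1/8})$ times this sum. By (\ref{varQ}), so is the $L^2$ norm of $Q(\mu_A)-Q(\mu_0)=\sum_P(\sum_{i\in I_P}c_i-2\nu_P)Q(P)$.
\end{proof}

Next we reduce $T_A$ to its leading terms. Put $g_{ijk}=\int_0^1\phi_j(Z_i,t)\phi_k(Z_i,t)\,dt$ and $\tilde g_{ijk}=(1-\E_i)g_{ijk}$. Define
\[
L=2\sum_jw_j\ip{\Delta^\circ}{\phi_j}_{\mu_1},\qquad Q=Q(\mu_r),\qquad C=\sum_{i,j,k}c_iw_jw_k\tilde g_{ijk}.
\]
We call a sum \emph{degenerate} if each term is centered in each of its variables. Two terms of such a sum are uncorrelated unless they have the same set of indices. The sums $L$, $Q$ and $C$ are degenerate.

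\begin{lemmaA}\label{expansion}
In case $0$, $\;T_A=\lambda/3+Q+C+o_P(s)$. In case $1$,
\[
T=\lambda/3+D+L+Q+C+o_P(D+s).
\]
\end{lemmaA}

\begin{proof}[\bf Proof]
Let $D_A=\sum_ic_i\theta(Z_i)$. We shall meet two kinds of remainders of the form $\sum_ic_i\zeta_i$.
\begin{itemize}
\item[(R1)] If $\E(|\zeta_i|\mid Z_i)\lesssim\lambda\theta(Z_i)^{1/2}+\lambda^2$, the remainder is $O_P(\mathcal E)$.
\item[(R2)] If $\E(\zeta_i^2\mid Z_i)\lesssim\lambda\theta(Z_i)^{3/2}$, it is bounded by $D_A^{1/2}\{\sum_ic_i\zeta_i^2/\theta(Z_i)\}^{1/2}=O_P(\sqrt{D_A\mathcal E})$, where $0/0=0$.
\end{itemize}
Write $R_{il}=R_{Z_i}(Z_l)$, $b_{il}=(Z_i,R_{il})$, $W_i=\sum_{j\ne i}w_j\phi_j$ and $W_{il}=W_i-w_l\phi_l$. By (C), almost surely $\hat\Delta_{il}=\sum_{j\ne i,l}w_j^{il}\one\{Z_j\in B(b_{il})\}$, with nonrandom weights $w_j^{il}=w_j\{1+O(\lambda)\}$. Since $\sum_jw_jp_j=\eta\Delta$, we get
\[
\hat\Delta_{il}=\eta\Delta(b_{il})+W_{il}(b_{il})+\epsilon_{il}+\epsilon_{il}^* .
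\]
Here $\epsilon_{il}=O(\lambda)$ is a function of $(Z_i,Z_l)$, and $\E(\epsilon_{il}^{*2}\mid Z_i,Z_l)\lesssim\lambda^3$. Also $\E(W_{il}(b_{il})^2\mid Z_i,Z_l)\le\lambda$. Hence, up to a remainder (R1),
\begin{equation}\label{square}
T_A=\sum_{i,l}c_{il}\big\{\eta^2\Delta^2+2\eta\Delta W_{il}+W_{il}^2+2\epsilon_{il}W_{il}\big\}(b_{il}).
\end{equation}

\emph{Step 1: the first two terms of (\ref{square}).} By Lemma \ref{basic}(i), given $Z_i$, the variables $\Delta(b_{il})^2$ are independent, with mean $\theta(Z_i)$ and variance $\lesssim\theta(Z_i)^{3/2}$. So $\sum c_{il}\Delta(b_{il})^2$ equals $D_A$ up to (R2).

Split $(\Delta W_{il})(b_{il})$ by applying $1-\E_l$ and $\E_l$. Given $Z_i$, the first part yields a $\zeta_i$ that is degenerate in $(l,j)$ and has second moment $\lesssim\lambda^2\theta(Z_i)$. It is therefore (R1). The second part is $\int\Delta W_{il}\,(dt\pm\frac12d\Delta)$, taken at the center $Z_i$. We have
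\[
\int\Delta\phi_j\,d\Delta=-\tfrac12\{\Delta(b_{ij})^2-\theta(Z_i)\},
\]
so the integral against $d\Delta$ gives (R2). In the integral against $dt$, replacing $W_{il}$ by $W_i$ gives (R1). Thus the first two terms of (\ref{square}) contribute
\[
\eta^2D_A+2\eta M+O_P\big(\mathcal E+|\eta|\sqrt{D_A\mathcal E}\big),\qquad M=\sum_ic_i\int_0^1(\Delta W_i)(Z_i,t)\,dt .
\]
In case $0$, we have $\E D_A\lesssim\mathcal E/\lambda$, $\E|M|\lesssim\mathcal E/\lambda^{1/2}$ and $\eta^2\le\lambda^{7/8}$. The contribution is then $O_P(\lambda^{-1/8}\mathcal E)=o_P(s)$.

In case $1$, the centers with $\theta(Z_i)>\sigma/\lambda$ contribute to $|M|$ at most
\[
D^{1/2}\Big[\sum_ic_i\one\{\theta(Z_i)>\sigma/\lambda\}\int_0^1W_i(Z_i,t)^2dt\Big]^{1/2}=o_P(D+s),
\]
because the bracket has mean at most $\lambda^2\Lambda=o(s)$. The rest of $M$ is $\sum_{i,j}c_iw_j\int(\Delta^\circ\phi_j)(Z_i,t)\,dt$. Applying $1-\E_i$ to its terms gives a degenerate sum with variance $\lesssim\lambda^2|\Delta^\circ|_{\mu_1}^2=o(s^2)$. Applying $\E_i$ gives $L/2$ without the terms $i=j$, and these total at most $\mathcal E$. So the contribution is $D+L+o_P(D+s)$.

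\emph{Step 2: the last two terms of (\ref{square}).} On the diagonal of $W_{il}^2$ we use $\phi_j^2=p_j(1-p_j)+(1-2p_j)\phi_j$, together with
\begin{align*}
\sum_{j\ne i,l}c_j^2\{p_j(1-p_j)\}(b_{il})&=\lambda R_{il}(1-R_{il})+O(\lambda|\Delta(b_{il})|+\lambda^2),\\
R_{il}(1-R_{il})=\int_{R_{il}}^1(2t-1)\,dt&=\frac16+\int_0^1(2t-1)\phi_l(Z_i,t)\,dt+O(\theta(Z_i)^{1/2}).
\end{align*}
So the diagonal and the last term of (\ref{square}) together give $\lambda/3+U_1+U_2$, up to (R1), where
\[
U_1=\sum_{i,l,j}c_{il}\psi_{ilj}\phi_j(b_{il}),\qquad U_2=\lambda\sum_{i,j}c_{ij}\int_0^1(2t-1)\phi_j(Z_i,t)\,dt .
\]
The coefficient $\psi_{ilj}=2\epsilon_{il}w_j+c_j^2\{1-2p_j(b_{il})\}$ is a function of $(Z_i,Z_l)$ and is $O(\lambda c_j)$.

Off the diagonal, applying $1-\E_l$ gives
\[
U_3=\sum_{i,l,j,k}c_{il}w_jw_k(1-\E_l)\{(\phi_j\phi_k)(b_{il})\},
\]
and applying $\E_l$ gives $\sum c_{il}w_jw_k\int\phi_j\phi_k\,(dt\pm\frac12d\Delta)$. Integration by parts shows that $|\int\phi_j\phi_k\,d\Delta|\le\int|\Delta|\,(|d\phi_j|+|d\phi_k|)$. Given $Z_i$, this has second moment $\lesssim\theta(Z_i)$. By degeneracy in $(j,k)$, the integrals against $d\Delta$ give (R1). The integrals against $dt$ give $\sum_{i,j,k}(c_i-c_{ij}-c_{ik})w_jw_kg_{ijk}$, where the part with $c_{ij}+c_{ik}$ is again (R1). Finally,
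\[
\sum_{i,j,k}c_iw_jw_kg_{ijk}=C+Q(\mu_A)-\sum_{j,k}w_jw_k\ip{\phi_j}{\phi_k}_{c_jP_j+c_kP_k}.
\]
The last sum is degenerate and $O_P(\lambda^2)$. By (\ref{close}), it remains to prove that $U_1$, $U_2$ and $U_3$ are $o_P(\sigma)$.

\emph{Step 3: the terms $U_1$, $U_2$ and $U_3$.} Expand each second moment as a sum over two tuples of indices. By (\ref{weights}), the product of the weights $c_i$ over both tuples, summed over all pairs of tuples that share $a$ indices, is $O(\lambda^a)$.

In $\E U_1^2$, the pairs that share at least two indices contribute $O(\lambda^4)$. Any other pair contributes zero unless $j=j'$. In that event, integrating $Z_j$ first produces $K_j(b_{il},b_{i'l'})$. Given the centers, $R_{il}$ and $R_{i'l'}$ are independent with densities at most $2$. By Lemma \ref{basic}(ii) and (\ref{key}),
\[
\E U_1^2\lesssim\lambda^4+\lambda^2\sum_{i,i',j}c_ic_{i'}c_j^2\,\E k_j(Z_i,Z_{i'})\lesssim\lambda^4+\lambda^2\sigma=o(\sigma^2).
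\]
The same argument gives the same bound for $\E U_2^2$.

The terms of $U_3$ are centered in each of $Z_l$, $Z_j$ and $Z_k$. Pairs that share four indices contribute $O(\lambda^4)$. Any other pair contributes zero unless $\{l,j,k\}=\{l',j',k'\}$ and $i\ne i'$. Then $\{j,k\}$ and $\{j',k'\}$ have a common index, say $j$. Write $\E_l$ and $\E_{l'}$ as integrals over independent copies, and integrate $Z_j$ first. This bounds the expectation by $4\,\E\sup_{t,t'}|K_j(Z_i,t;Z_{i'},t')|$. Lemma \ref{basic}(i), the Cauchy--Schwarz inequality and (\ref{key}) now give
\[
\E U_3^2\lesssim\lambda^4+\lambda^2\sum_{i,i',j}c_ic_{i'}c_j^2\,\E\{k_j(Z_i,Z_{i'})^{1/2}\}\lesssim\lambda^4+\lambda^2(\lambda\sigma)^{1/2}\lesssim\lambda^{1/4}\sigma^2.\qedhere
\]
\end{proof}

We use the following special case of Theorem 1.7 of \citet{DP}, which extends the theorem of \citet{dJ} to vectors.

\medskip
\noindent\textbf{The multivariate de Jong theorem.} \emph{For $a=1,2,3$, let $Y_a=\sum_{|I|=a}Y_{a,I}$ be a sequence of degenerate sums in the same independent variables, whose number tends to infinity. Suppose that $\E Y_a^2\to v^{(a)}$, $\E Y_a^4\to3(v^{(a)})^2$ and $\max_i\sum_{I\ni i}\E Y_{a,I}^2\to0$. Then $(Y_1,Y_2,Y_3)$ converges in distribution to independent centered normal variables with variances $v^{(a)}$.}
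\medskip

\noindent (Components with $v^{(a)}=0$ can be discarded, and the others normalized to unit variance.) We call $\sum_{I\ni i}\E Y_{a,I}^2$ the influence of $i$.

Suppose that $\Lambda$ is bounded. After passing to a subsequence, we may assume that $\Lambda$ and $\lambda^3/\sigma^2$ converge, and that for all $r$ and $q$,
\begin{equation}\label{subseq}
\omega_{rq}/\sigma\to a_{rq},\qquad \sigma_r^2/\sigma^2\to v_r,\qquad h_q/\sqrt\sigma\to\beta_q,\qquad D/\sigma\Rightarrow D_\infty\ \text{ on }[0,\infty].
\end{equation}
Put $\tau_r^2=v_r-2\sum_qa_{rq}^2\ge0$. With $D_\infty$ independent of the normal variables, let
\[
V_0=\sum_{q\ge1}a_{0q}(\xi_q^2-1)+\tau_0\xi_0,\qquad
V_1=D_\infty+\sum_{q\ge1}\{a_{1q}(\xi_q'^2-1)+2\sqrt{a_{1q}}\,\beta_q\xi_q'\}+\tau_1\xi_0' .
\]

\begin{lemmaA}\label{limit}
Along such a subsequence, $T_r^*/\sigma\Rightarrow V_r$ for $r=0,1$, and $(T-\lambda/3)/\sigma\Rightarrow V_1$. In case $0$, the variables $(T_A-\lambda/3)/\sigma$ and $(T_{A'}-\lambda/3)/\sigma$ converge jointly to two independent copies of $V_0$.
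\end{lemmaA}

\begin{proof}[\bf Proof]
Fix the case $r$, work in $L^2(\mu_r\otimes dt)$, and drop the subscript $r$. Note that $\omega_q\le\sigma/\sqrt{2q}$. Choose $J\to\infty$ so slowly that $\sum_{q\le J}(\omega_q/\sigma-a_q)^2\to0$. Let $\phi_j^\perp$ be the component of $\phi_j$ orthogonal to $e_1,\ldots,e_J$, let $K_j^\perp$ be its covariance, and let $Q^\perp$ be the form $Q$ built from the $\phi_j^\perp$. Fix real numbers $y$ and $y'$, with $y'=0$ in case $1$.

\emph{Step 1: the quadratic remainder.} Write $Y=yQ^\perp+y'Q'^\perp=\sum_{j<k}Y_{jk}$. The terms $j=k$, which are absent from the sum in (\ref{varQ}), would total $O(\lambda^2\sigma)=o(\sigma^2)$ by (\ref{key}). The same holds for the covariance of $Q^\perp$ and $Q'^\perp$. So Lemma \ref{splits} gives
\[
\E Y^2=2(y^2+y'^2)\sum_{q>J}\omega_q^2+o(\sigma^2).
\]
Moreover, $Y_{jk}^2\lesssim\lambda^4$, and $\sum_k\E(Y_{jk}^2\mid Z_j)\lesssim\lambda^2\sigma$ by (\ref{key}). In particular, the influences are $o(\sigma^2)$.

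A nonzero term of $\E Y^4$ corresponds to a multigraph with four edges and no vertex of degree one. By the two bounds just given, quadruple edges and pairs of adjacent double edges contribute $O(\lambda^2\sigma^3)$. So do triangles with a doubled edge, since $2|Y_{jl}Y_{kl}|\le Y_{jl}^2+Y_{kl}^2$. Pairs of disjoint double edges contribute $3(\E Y^2)^2+O(\lambda^2\sigma^3)$. Only four-cycles remain, and each gives a multiple of $\mathrm{tr}(K_i^\perp K_j^\perp K_k^\perp K_l^\perp)$. By H\"older's inequality for the Schatten norm $\|\cdot\|_{(4)}$, their total is $\lesssim(\sum_j\bar c_j^2\|K_j^\perp\|_{(4)})^4$. The positive operators $K_j^\perp$ take at most two values. Hence, by (\ref{close}),
\[
\sum_j\bar c_j^2\|K_j^\perp\|_{(4)}\lesssim\Big\|\sum_j(c_j^2+c_j'^2)K_j^\perp\Big\|_{(4)}\lesssim\Big(\sum_{q>J}\omega_q^4\Big)^{1/4}+o(\sigma)=o(\sigma).
\]
Therefore $\E Y^4=3(\E Y^2)^2+o(\sigma^4)$.

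\emph{Step 2: the cubic term.} Write $X=yC+y'C'=\sum_{i,j,k}\chi_{ijk}\tilde g_{ijk}$, where $|\chi_{ijk}|\lesssim\bar c_i\bar c_j\bar c_k$ and $|\tilde g_{ijk}|\le2$. The influences are $O(\lambda^4)=o(\sigma^2)$. Call $i$ the center of $\tilde g_{ijk}$. In a product of such factors, call an index $j$ a \emph{link} if it occurs in exactly two factors, is the center of neither, and their centers $i,i'$ are different. Write $\E_i$ and $\E_{i'}$ as integrals over independent copies and integrate $Z_j$ first. We find that a product with a link has expectation at most
\begin{equation}\label{link}
O\Big(\iint k_j\,dP_i\,dP_{i'}\Big)=O(\kappa_{ij}+\kappa_{i'j})
\end{equation}
in absolute value.

In $\E X^2$, two factors with the same indices and different centers have a link. By (\ref{key}), such pairs contribute $O(\lambda^2\sigma)$. The other pairs contribute $2\sum\chi_{ijk}^2\{\E g_{ijk}^2-\E(\E_ig_{ijk})^2\}$. As in (\ref{link}), $\E(\E_ig_{ijk})^2\lesssim\kappa_{ij}$, which again contributes $O(\lambda^2\sigma)$. Balls with a common center are nested, so
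\[
K_j(u,t;u,t')=\min\{t,t'\}-tt'+O(|\Delta(u,t)|+|\Delta(u,t')|).
\]
Since $\iint(\min\{t,t'\}-tt')^2dt\,dt'=1/90$, we obtain $\E g_{ijk}^2=1/90+O(\int\sqrt\theta\,dP_i)$. The error contributes $O(\lambda^2\mathcal E)=o(\sigma^2)$, because $\Lambda$ is bounded. Also,
\[
\sum\chi_{ijk}^2=(y^2+y'^2)\lambda^3+2yy'\Big(\sum_ic_ic_i'\Big)\Big(\sum_jw_jw_j'\Big)^2+O(\lambda^4)=(y^2+y'^2)\lambda^3+o(\lambda^3).
\]
Thus $\E X^2=(y^2+y'^2)\lambda^3/45+o(\sigma^2)$.

In a nonzero term of $\E X^4$, every index occurs at least twice. By (\ref{weights}), the terms with at most five distinct indices total $O(\lambda^7)$. The remaining terms have six indices, each occurring twice. Those in which the factors form two pairs with equal index sets total $3(\E X^2)^2+O(\lambda^7)$.

We claim that every other term has a link. If the four centers are distinct, the other two indices are links. If not, at least three indices are not centers. There are at most two pairs of factors with a common center, and each such pair shares at most one further index. So one of these three indices is a link. By (\ref{link}) and (\ref{key}), the terms with a link total
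\[
O\Big(\lambda^3\sum_{i,i',j}\bar c_i^2\bar c_{i'}^2\bar c_j^2\kappa_{ij}\Big)=O(\lambda^5\sigma)=o(\sigma^4).
\]
Therefore $\E X^4=3(\E X^2)^2+o(\sigma^4)$.

\emph{Step 3: joint convergence.} Fix $J_0$, and for $q\le J_0$ put $S_q=\sigma^{-1/2}\sum_jw_j\ip{\phi_j}{e_q}$. The summands are uniformly $O(\lambda/\sqrt\sigma)=o(1)$. By Lemma \ref{splits}, the covariance matrix of $(S_q)$ tends to $\mathrm{diag}(a_q)$, and in case $0$ its covariance with $(S_q')$ tends to zero. Apply the multivariate de Jong theorem to a linear combination of these variables, $Y/\sigma$ and $X/\sigma$, and then use the Cram\'er--Wold device. This gives
\[
\big(S_1,\ldots,S_{J_0},(Q^\perp+C)/\sigma\big)\Rightarrow\big(\sqrt{a_1}\,\xi_1,\ldots,\sqrt{a_{J_0}}\,\xi_{J_0},\tau\xi_0\big).
\]
In case $0$, the corresponding vector for $A'$ converges jointly to an independent copy.

A direction $e_q$ with $q\le J_0$ contributes $S_q^2-\sigma^{-1}\sum_jc_j^2\ip{\phi_j}{e_q}^2=S_q^2-a_q+o_P(1)$ to $Q/\sigma$. The directions $J_0<q\le J$ contribute a term with second moment at most $2\sum_{q>J_0}a_q^2+o(1)$. In case $1$, the difference $L/\sigma-2\sum_{q\le J_0}h_qS_q/\sqrt\sigma$ has variance at most $4\omega_{J_0}|\Delta^\circ|_{\mu_1}^2/\sigma^2\le4\Lambda/\sqrt{J_0}$. Letting $J_0\to\infty$ and using Lemma \ref{expansion}, we obtain the claim in case $0$. In case $1$, we find that $(L+Q+C)/\sigma$ converges to the sum of the terms of $V_1$ other than $D_\infty$.

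The same truncation gives $T_r^*/\sigma\Rightarrow V_r$. Here Lyapunov's theorem handles $\sum_{q>J}\omega_q(\xi_q^2-1)/\sigma$, since $\omega_J=o(\sigma)$.

\emph{Step 4: independence of the signal.} In case $1$, fix a real $x$ and an integer $a\ge1$. Put $f=\exp\{\mathrm ix(L+Q+C)/\sigma\}$ and $g_i=\exp\{-ac_i\theta(Z_i)/\sigma\}$. Let $f_i$ be obtained from $f$ by deleting all terms of $L+Q+C$ that involve the index $i$. Given $Z_i$, the deleted terms have second moment $\lesssim\lambda^2\sigma\Lambda+\lambda^2\sigma+\lambda^4$. So $\E(|f-f_i|\mid Z_i)=o(1)$, uniformly in $i$ and $Z_i$. Now replace the $g_i$ by their means one at a time. Since $f_i$ does not involve $Z_i$,
\[
\Big|\E\Big(f\prod_ig_i\Big)-\E f\prod_i\E g_i\Big|\le\sum_i\E\big(|f-f_i|\,|g_i-\E g_i|\big)\le o(1)\sum_i\E(1-g_i)\le o(1)\,a\Lambda .
\]
As $e^{-D/\sigma}$ is bounded, this shows that $D/\sigma$ and $(L+Q+C)/\sigma$ are independent in the limit. Lemma \ref{expansion} completes the proof.
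\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{power}]
Let $p^*=\P(T_0^*\ge T_1^*\mid T_1^*)$. Then $\Pi$ and $\Pi^*$ are the distribution functions of $p$ and $p^*$. We show that every subsequence has a further subsequence along which $p$ and $p^*$ have the same limiting distribution, and that this limit has no atom in $(0,1)$ if $\sigma_0=O(\sigma_1)$. Both assertions of the theorem follow from this. The statements proved in case $0$ hold for every sequence of typical pairs. By Lemma \ref{splits}, they also hold for two independent uniform splits that are independent of the data.

First let $\Lambda\to\infty$. We have $D\ge\sum_i\min\{c_i\theta(Z_i),\sigma\}$, and this sum has mean $\sigma\Lambda$ and variance at most $\sigma^2\Lambda$. Also $L=O_P(\sigma\sqrt\Lambda)$, while $Q$ and $C$ are $O_P(\sigma)$. By Lemma \ref{expansion}, $T-\lambda/3\ge s/2$ with probability tending to one, whereas $T_A-\lambda/3=o_P(s)$ for a uniform split. Hence $\E p=\P(T_A\ge T)\to0$. The same bounds give $\E p^*\to0$.

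Now let $\Lambda$ be bounded, assume (\ref{subseq}), and put $\Psi(x)=\P(V_0\ge x)$. Let $\hat\Psi(x)$ be the proportion of splits with $(T_A-\lambda/3)/\sigma\ge x$. By Lemma \ref{limit}, $\E\hat\Psi(x)\to\Psi(x)$ and $\E\hat\Psi(x)^2\to\Psi(x)^2$ at every continuity point of $\Psi$. So $\hat\Psi(x)\to\Psi(x)$ in probability at such points.

If $v_r>0$, then $V_r$ has an independent summand whose density is positive on its support, and this support is $\R$ or a half-line unbounded above. So $v_0>0$ implies that $\Psi$ is continuous and positive on $\R$ and takes each value in $(0,1)$ once. Likewise, $v_1>0$ implies that $V_1$ has no finite atom. If $v_0=0$, then $V_0=0$ and $v_1=1$. In all cases, $V_1$ is almost surely a continuity point of $\Psi$ on $(-\infty,\infty]$. Since $p=\hat\Psi((T-\lambda/3)/\sigma)$ and $\hat\Psi$ is monotone, it follows that
\begin{equation}\label{plimit}
p\Rightarrow\Psi(V_1).
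\end{equation}
In the same way, $p^*\Rightarrow\Psi(V_1)$. If $\sigma_0=O(\sigma_1)$, then $v_1>0$, and so $\Psi(V_1)$ has no atom in $(0,1)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{iff}]
Integrating over $\alpha$ in Theorem \ref{power} gives
\begin{equation}\label{meanp}
\E p=\P(T_0^*\ge T_1^*)+o(1).
\end{equation}
For $x\ge0$ and $0<y\le1$, we have $(1-e^{-y})\min\{x,1\}\le1-e^{-yx}\le\min\{x,1\}$. As $\Lambda=\sum_i\E\min\{c_i\theta(Z_i)/\sigma,1\}$, this yields
\begin{equation}\label{laplace}
(1-\Lambda/n)_+^n(1-\Lambda/m)_+^m\le\E e^{-yD/\sigma}\le\exp\{-(1-e^{-y})\Lambda\}.
\end{equation}

(a) For a standard normal $\xi$, a real $b$ and $a\ge0$, direct integration gives $\E e^{-a(\xi^2-1)-b\xi}\le e^{a^2+b^2/2}$. If $a\le1/4$, it also gives $\E e^{a(\xi^2-1)}\le e^{2a^2}$. The variance of $(T_1^*-D)/\sigma$ is at most $1+4\omega_{11}\Lambda/\sigma\le1+3\Lambda$, and that of $T_0^*/\sigma$ is at most $1$. Using (\ref{laplace}) with $y=1/4$, we get
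\[
\P(T_0^*\ge T_1^*)\le\E e^{(T_0^*-T_1^*)/(4\sigma)}\le\exp\Big\{\frac1{16}+\frac{1+3\Lambda}{32}-(1-e^{-1/4})\Lambda\Big\}\le2e^{-\Lambda/8}.
\]
Now apply (\ref{meanp}) and Markov's inequality.

(b) Consistency is equivalent to $\E p\to0$, so the first claim follows from (\ref{meanp}). Suppose that $\sigma_1=O(\sigma_0)$ and that $\Lambda$ is bounded along a subsequence, on which we assume (\ref{subseq}). Then $v_0>0$, so $\Psi>0$ on $\R$. The lower bound in (\ref{laplace}) gives $\P(D_\infty<\infty)>0$. By (\ref{plimit}), $\E p\to\E\Psi(V_1)>0$, and the test is not consistent. The converse is part (a).

(c) When $n=m$, we have $\mu_0=\mu_1$ and $\Sigma_0=\Sigma_1$, so we drop the subscript $r$. By part (a), it suffices to consider subsequences on which $\Lambda$ has a finite limit and (\ref{subseq}) holds. If the limit is zero, then all $\beta_q$ vanish, and $D_\infty=0$ by (\ref{laplace}). So $V_1$ is distributed as $V_0$, and $\Psi(V_1)$ is uniform.

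Suppose that the limit is positive. Let $b^2$ be the sum of the $\beta_q^2$ over those $q$ with $a_q>0$. We first show that $D_\infty\ge b^2$. Put $\varepsilon=\lambda^{1/8}$ and $\Delta^\varepsilon=\Delta\one\{\theta\le\varepsilon\sigma/\lambda\}$. With $W=\sum_jw_j\phi_j$, the identity $\omega_qe_q=\E(\ip{W}{e_q}W)$ gives $\sup|e_q|\le(\lambda/\omega_q)^{1/2}$. So for $a_q>0$, Lemma \ref{basic}(iii) yields
\[
|\ip{\Delta^\circ-\Delta^\varepsilon}{e_q}|\le\frac{\lambda\Lambda}\varepsilon\Big(\frac\sigma{\omega_q}\Big)^{1/2}=o(\sqrt\sigma).
\]
The part of $D$ that comes from centers with $\theta\le\varepsilon\sigma/\lambda$ has mean $|\Delta^\varepsilon|_{\mu_1}^2$ and variance at most $\varepsilon\sigma^2\Lambda$. Bessel's inequality now gives $D_\infty\ge b^2$. Completing squares, we have
\[
V_1=(D_\infty-b^2)+\sum_{q:\,a_q>0}\{(\sqrt{a_q}\,\xi_q'+\beta_q)^2-a_q\}+\tau\xi_0' .
\]
A nonzero shift strictly increases the probability that the square of a centered normal variable exceeds any given positive number. If there is no such shift, then $b=0$, and $\P(D_\infty>0)>0$ by (\ref{laplace}). The upper $\alpha$-quantile of $V_0$ lies in the interior of its support. In either event, $V_1$ exceeds this quantile with probability greater than $\alpha$.
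\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{minimax}]
The upper bound follows from Theorem \ref{iff}(a) and Lemma \ref{scales}. For the converse, we use the usual two-point argument. Let $n\le m$, let $G$ be uniform on a unit segment $[0,1]$, and let $F$ have density $1+\epsilon\,\mathrm{sgn}(x-1/2)$ on it. The part of $\Theta^2$ with center and radius drawn from $G$ equals $c_1\epsilon^2$, for an absolute constant $c_1>0$. Take $\epsilon^2=c\lambda/c_1$. For large $n$, both Kullback--Leibler divergences between $F^n\otimes G^m$ and $G^N$ are at most $2n\epsilon^2\le4c/c_1$. If a test has errors at most $\alpha$ and $\zeta$, the data processing inequality shows that one of them is at least $\frac34\log(1/\alpha)-\log2\ge\frac14\log(1/\alpha)$. Similarly, the other is at least $\frac14\log(1/\zeta)$. So we can take $c_0=c_1/32$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{normal}]
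Take the means to be $\pm a$, with $\|a\|=\delta/2$. The squared distance from $u$ has a noncentral $\chi_d^2$ distribution, with noncentrality $y_F=\|u-a\|^2$ under $F$ and $y_G=\|u+a\|^2$ under $G$. Put $z(u)=(y_G-y_F)/\sqrt{6d}$. For $u\sim F$ and $u\sim G$, this is distributed as $(\pm\delta^2+2\delta\xi)/\sqrt{6d}$. In both cases
\[
\E z^2=\varepsilon^2:=\frac{\delta^4+4\delta^2}{6d},\qquad \E z^4\le3\varepsilon^4,
\]
and $\int z\,d\mu_1=0$.

Suppose first that $\varepsilon$ stays away from zero, so that $c=\infty$. For $u\sim F$, with probability tending to one, $y_F\sim d$ and $z(u)$ exceeds a fixed positive number. The noncentral $\chi^2$ distribution is stochastically increasing in its noncentrality. So the central limit theorem bounds $\sup_t\Delta(u,t)$ away from zero. By Lemma \ref{basic}(i), $\Theta^2$ stays away from zero, and hence $\Lambda\to\infty$. By passing to subsequences, we may now assume that $\varepsilon\to0$.

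Let $f_{d,y}$ be the noncentral $\chi^2_d$ density. The derivative in $y$ of its distribution function is $-f_{d+2,y}$. Hence $\Delta(u,t)=\int_{y_F}^{y_G}f_{d+2,y}(x)\,dy$, where $x$ is the squared radius of $B(u,t)$. The characteristic function of $f_{d+2,y}$ is bounded in modulus by that of the central distribution. Fourier inversion therefore gives $f_{d+2,y}\lesssim d^{-1/2}$. It also gives $\sqrt{6d}\,f_{d+2,y}(d+y+v\sqrt{6d})\to\varphi(v)$, uniformly in $v$, when $y/d\to1$. Now $y_F/d\to1$, $y_G/d\to1$ and $z\to0$ in $\mu_1$-measure. So $\Delta(u,t)=z(u)\{\varphi(\Phi^{-1}(t))+o(1)\}$, where the $o(1)$ term is bounded and tends to zero in measure. Using the fourth moment of $z$ and $\int\varphi^3=1/(2\sqrt3\pi)$, we get
\begin{equation}\label{gauss}
|\Delta-z\,\varphi\circ\Phi^{-1}|_{\mu_1}=o(\varepsilon),\qquad \Theta^2=\frac{\{1+o(1)\}\varepsilon^2}{\sqrt3\,\pi},\qquad \int\theta^2d\mu_1\lesssim\varepsilon^4 .
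\end{equation}
Thus $\Theta^2/\lambda\to2c$. This settles the case $c=\infty$.

Let $c<\infty$. Write an observation as $\pm a+g$, with $g$ standard normal. Its squared distance from $u$ is $\|g\|^2-2\ip{g}{u\mp a}$ plus a constant. For independent centers $u$ and $u'$, the vectors $u\mp a$ and $u'\mp a$ are asymptotically orthogonal, with lengths asymptotic to $\sqrt d$. The two squared distances are therefore asymptotically bivariate normal, with correlation $2d/6d=1/3$. Hence $K_F$ and $K_G$ differ from $\Gamma_{1/3}(t,t')$ by bounded terms that tend to zero in measure, and
\[
\|\Sigma_r/\lambda-\Gamma_{1/3}\|_{\mu_r}\to0\qquad(r=0,1).
\]
As $\mu_r$ has mass $2$, the Hoffman--Wielandt inequality shows that $(\omega_{rq}/\lambda)_q\to(2\omega_q)_q$ in $\ell^2$. In particular, $\sigma_0\sim\sigma_1\asymp\lambda$.

By (\ref{gauss}), $\mathrm{Var}(D)\lesssim\lambda\varepsilon^4$, so $D/\lambda\to2c$ in probability. Also $|\Delta-\Delta^\circ|_{\mu_1}^2\lesssim\varepsilon^4$. The kernel $\Gamma_{1/3}$ annihilates $z\,\varphi\circ\Phi^{-1}$, because $\int z\,d\mu_1=0$. So the linear term of $T_1^*$ has variance $4\ip{\Delta^\circ}{\Sigma_1\Delta^\circ}_{\mu_1}=o(\lambda^2)$. It follows that $T_0^*/(2\lambda)\Rightarrow\Omega-\E\Omega$ and $T_1^*/(2\lambda)\Rightarrow\Omega-\E\Omega+c$, and Theorem \ref{power} gives the limiting power. The last claims hold because $\Omega$ has a continuous distribution with support $[0,\infty)$.
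\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{sphere}]
Here $H$ is the uniform distribution $U$, and the balls are caps. If $x\sim U$, the projection of $\sqrt d\,x$ on a plane is within $O(1/d)$ of the standard bivariate normal distribution in total variation \citep{DF}. Let $o=(1,0,\ldots,0)$. Uniformly in all arguments, we get
\begin{equation}\label{caps}
K_U(u,t;u',t')=\Gamma_{\ip{u}{u'}}(t,t')+O(1/d),\qquad \Delta(u,t)=4\epsilon K_U(u,t;o,\tfrac12).
\end{equation}
The derivative of $\Gamma_y(t,t')$ in $y$ is the bivariate normal density at $(\Phi^{-1}(t),\Phi^{-1}(t'))$. So $|\Gamma_y|\lesssim|y|$ everywhere, and $|\Gamma_y|\gtrsim|y|$ on $[1/4,3/4]^2$. Since $\ip{u}{u'}$ and $u_1$ have second moment $1/d$ under $U$, we obtain $\|K_U\|_U\asymp d^{-1/2}$ and $\Theta^2\asymp\epsilon^2/d$.

Next, $K_F+K_G=2K_U-\frac12\Delta\otimes\Delta$, and the last term has norm $O(1/d)$. Lemma \ref{basic}(ii) now gives the order of $\sigma$. On the set $\{|u_1|\ge d^{-1/2}\}$, whose probability stays away from zero, we have $\theta\gtrsim\epsilon^2/d$. Also $n\sigma\gtrsim d^{-1/2}\ge\epsilon^2/d$. So $\Lambda\gtrsim\epsilon^2/(d\sigma)$, and $\Lambda\le\Theta^2/\sigma$ gives the matching upper bound.
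\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{counter}]
(a) Start from Proposition \ref{sphere} with $\epsilon=1$, $m=n$ and $d=n^2$. There $\Lambda\to0$, so $\Pi(\alpha)\to\alpha$. Let $U'$ be uniform on the cap $\{x_1\ge1/2\}$, put $a=n^{-5/4}$, and replace $F$ and $G$ by $(1-a)F+aU'$ and $(1-a)G+aU'$. The distribution of the data changes by at most $2na\to0$ in total variation, so the power still tends to $\alpha$.

For $u$ in the cap, $\sup_t|\Delta(u,t)|$ stays away from zero by (\ref{caps}). Lemma \ref{basic}(i) then gives $\Theta^2\gtrsim a$. Again by (\ref{caps}), the new kernels satisfy $|K_F+K_G|\lesssim|\ip{u}{u'}|+|u_1|+1/d+a$. The centers are drawn from $U$ except with probability $a$. So $\|K_F+K_G\|_{\mu_1}^2\lesssim1/d+a=o(1/n)$. Hence $\sigma\asymp n^{-3/2}$ and $\Theta^2/\sigma\gtrsim n^{1/4}$.

(b) Let the sample space be the disjoint union of two parts. The first is the product of a circle and the hemisphere $\{x_1>0\}$, and the second is the whole unit sphere of $\R^d$. Let $F$ and $G$ be uniform on the first and the second part. For distinct points of the first part, let $\rho-1$ be the arc distance between their circular coordinates, scaled to $[0,1]$. For any other distinct points, let $\rho-1$ be the $U$-mass of the cap centered at one spherical coordinate and passing through the other. Then $\rho$ is symmetric with values in $[1,2]$ off the diagonal, so setting $\rho(x,x)=0$ makes it a metric.

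From a center in the first part, the distance is uniform on $[1,2]$ under both $F$ and $G$. So $\Delta=0$ at such centers, and $\|K_F\|_F$ is a positive constant. For a center in the second part, $\theta(u)=4\int_0^1K_U(u,t;o,\frac12)^2dt$. By (\ref{caps}), $\Theta^2\asymp1/d$, $\int\theta^2d\mu_1\lesssim d^{-2}$ and $\|K_G\|_G\to0$. Under $F$, the spherical coordinate has density at most $2$ with respect to $U$. So $2K_G-K_F$ is a positive operator on $L^2(G\otimes dt)$, and $\|K_F\|_G\to0$ as well.

Let $m/n\to\infty$ and $d=\lfloor an\rfloor$, with a constant $a>0$ so small that $\Theta^2\ge\lambda$ for large $n$. By Lemma \ref{basic}(ii), $\sigma_1\asymp\lambda$ and $\sigma_0=o(\lambda)$. Thus $\Lambda\le\Theta^2/\sigma$ is bounded, and $T_0^*=o_P(\lambda)$. On the other hand, $D=\Theta^2+o_P(\lambda)$. The linear term of $T_1^*$ has variance at most $4\Theta^2\|\Sigma_1\|_G=o(\lambda^2)$, and its quadratic term is at least $-\mathrm{tr}\,\Sigma_1\ge-\lambda/2$. Hence $T_1^*\ge\lambda/2-o_P(\lambda)$, and the test is consistent by Theorem \ref{iff}(b).
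\end{proof}

\end{document}
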